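\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Almost perfect linear Lee codes of packing radius $2$]{A short nonexistence proof for almost perfect linear Lee codes of packing radius $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear Lee code of packing radius $r$ in $\Z^n$ is almost perfect if the Lee spheres of radius $r$ around its codewords miss exactly one coset of the code. Xu and Zhou proved that no such code exists for $r=2$ and $n\equiv 0,3,4\pmod 6$. We give a short, self-contained proof of their theorem, based on one congruence modulo $3$ and one count. The proof does not use the residue of $n$ modulo $6$, and it shows that almost perfect linear Lee codes of packing radius $2$ exist only for $n=1,2$.
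\end{abstract}
\maketitle

\section{Introduction}
The \emph{Lee distance} on $\Z^n$ is $d_L(x,y)=\sum_{i=1}^n|x_i-y_i|$, and the \emph{Lee sphere} of radius $r$ is
\[
S(n,r)=\{x\in\Z^n: d_L(x,0)\le r\}.
\]
In particular, $|S(n,1)|=2n+1$ and $|S(n,2)|=2n^2+2n+1$. A \emph{linear Lee code} is a lattice $C\subseteq\Z^n$. Its \emph{packing radius} is the largest $r$ for which the translates $S(n,r)+c$, $c\in C$, are pairwise disjoint. These translates form a packing of density $|S(n,r)|/[\Z^n:C]$, and $C$ is \emph{perfect} if this density is $1$.

Golomb and Welch \cite{GW} conjectured that Lee spheres of radius $r\ge2$ never tile $\Z^n$ when $n\ge 3$. The linear case with $r=2$ was settled by Leung and Zhou \cite{LZ}, and proofs of the linear case for all radii and of the full conjecture appear in the recent preprints \cite{CHL1,CHL2}.

The next possible density is $\frac{|S(n,r)|}{|S(n,r)|+1}$, which occurs when $[\Z^n:C]=|S(n,r)|+1$. Following Xu and Zhou \cite{XZ}, we then call $C$ an \emph{almost perfect linear Lee code}, or an \emph{APLL} code. For $r=2$, He \cite{He} excluded many dimensions by means of symmetric polynomials and algebraic number theory. The main theorem of \cite{XZ} excludes every $n\equiv0,3,4\pmod 6$, and \cite[Problem 4.1]{XZ} asks for the other three residue classes. Building on that theorem, Z.~Zhou and Y.~Zhou \cite{ZZ} excluded all $n\geq 3$ except
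\[
n=11,\ 29,\ 47,\ 56,\ 67,\ 79,\ 104,\ 121,\ 134,\ 191.
\]
We are not aware of a later treatment of these ten dimensions.

We prove the following theorem, which contains the main results of \cite{XZ} and \cite{ZZ}.

\begin{theorem}\label{th:main}
If $n\ge3$, then $\Z^n$ contains no almost perfect linear Lee code of packing radius $2$. In particular, there is no such code for any positive integer $n\equiv0,3,4\pmod 6$.
\end{theorem}

Our starting point is taken from \cite{XZ}: an APLL code of packing radius $2$ yields two subsets $T_0,T_1$ of an abelian group $H$ with $T_0T_1=H-e$ in the group ring $\Z[H]$. Reduction modulo $3$ is also used in \cite{LZ,XZ}. The proof in \cite{XZ} studies the multiplicities in $(T_0^{(2)}+T_1^{(2)})T_i$ by inclusion--exclusion, treats the three residue classes separately, and calls on \cite{He} for $n=6,12,18,24$. We look instead at $T_i^{(3)}T_{1-i}$. For a suitable $i$, the residues of its coefficients modulo $3$ already add up to more than the coefficients themselves. Comparing $A^{(p)}B$ with $A^pB$ in this way is the standard device behind the dilation lemma for tilings; see Tijdeman \cite{Tij} and Coven and Meyerowitz \cite[Lemma 3.1]{CM}. What we add is its application to the pair $T_0,T_1$. None of the cited results is needed in the proof.

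Section \ref{sec:group_ring} derives the conditions on $T_0$ and $T_1$, Section \ref{sec:main} proves Theorem \ref{th:main}, and Section \ref{sec:concluding} contains some remarks and an open problem.

\section{Necessary conditions in the group ring}\label{sec:group_ring}
Let $H$ be a finite abelian group, written multiplicatively, with identity $e$. We identify a subset $A\subseteq H$ with the element $\sum_{a\in A}a$ of $\Z[H]$, so that $AH=|A|H$. For an integer $t$ we put $A^{(t)}=\sum_{a\in A}a^t\in\Z[H]$, where repeated terms are kept. Congruences in $\Z[H]$ are read coefficientwise. Since cubing is additive in a commutative ring of characteristic $3$,
\begin{equation}\label{eq:frobenius}
A^{(3)}\equiv A^3\pmod 3.
\end{equation}

We call $A$ a \emph{symmetric Sidon set} if it is closed under inversion and
\[
ab=cd\ne e \ \text{ with } a,b,c,d\in A\quad\Longrightarrow\quad \{a,b\}=\{c,d\}.
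\]
Here $a=b$ and $c=d$ are allowed.

The next lemma is the part of the reduction in \cite[Section 2]{XZ} that we need. We give a direct proof.

\begin{lemma}\label{le:reduction}
If $\Z^n$ contains an APLL code of packing radius $2$, then there are an abelian group $H$ of order $n^2+n+1$ and symmetric Sidon sets $T_0,T_1\subseteq H$ such that
\[
T_0T_1=H-e\qquad\text{and}\qquad \{|T_0|,|T_1|\}=\{n,n+1\}.
\]
\end{lemma}

\begin{proof}
Let $C$ be the code. Write $G=\Z^n/C$ multiplicatively, and let $\varphi:\Z^n\to G$ be the quotient map. Then $|G|=|S(n,2)|+1=2(n^2+n+1)$. The packing condition says that $\varphi$ is injective on $S(n,2)$, so $\varphi(S(n,2))$ misses exactly one element $f$ of $G$. This image contains $e$ and is closed under inversion, so $f$ has order $2$. As $n^2+n+1$ is odd, $G=H\times\langle f\rangle$ for a subgroup $H$ of order $n^2+n+1$.

The sum of two vectors of $S(n,1)$ lies in $S(n,2)$, and each nonzero vector of $S(n,2)$ is such a sum in exactly one way up to order. Hence the inverse-closed set $T=\varphi(S(n,1))$, of size $2n+1$, has the following property.
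\begin{enumerate}[label=$(*)$]
\item The element $f$ is not a product of two elements of $T$, and each element of $G\setminus\{e,f\}$ is such a product in exactly one way up to order.
\end{enumerate}

Write $T=T_0\cup fT_1$ with $T_0,T_1\subseteq H$. Both sets are inverse-closed. Applying $(*)$ to the elements of $H\setminus\{e\}$, and noting that $(fa)(fb)=ab$, we see that both are symmetric Sidon sets. A product of two elements of $T$ lies in $fH$ exactly when one factor is in $T_0$ and the other is in $fT_1$. So $(*)$, applied to the elements of $fH$, gives $T_0T_1=H-e$. Finally, $|T_0||T_1|=n(n+1)$ and $|T_0|+|T_1|=2n+1$, which determines the two sizes.
\end{proof}

\begin{example}[{\cite[Section 2]{XZ}}]\label{ex:small}
APLL codes of packing radius $2$ do exist for $n=1,2$. For $n=1$, take $C=6\Z$. For $n=2$, take the kernel of $(x,y)\mapsto 2x+3y \bmod 14$. This map sends the $13$ points of $S(2,2)$ to $0,\pm1,\dots,\pm6$ and misses only $7$.
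\end{example}

\section{Proof of the main result}\label{sec:main}
The proof rests on the following bound.

\begin{lemma}\label{le:key}
Let $A$ and $B$ be subsets of a finite abelian group $H$ with $AB=H-e$. If $A$ is a symmetric Sidon set and $3\nmid|A|$, then $|A|\le4$.
\end{lemma}

\begin{proof}
Put $k=|A|$. In $A^2$ the identity has coefficient $k$. Every other element has coefficient $0$, $1$ or $2$, and the value $1$ occurs only at elements $a^2$ with $a\in A$. Let $N_i$ be the number of non-identity elements with coefficient $i$ in $A^2$. Then
\begin{equation}\label{eq:N}
N_1+2N_2=k^2-k\qquad\text{and}\qquad N_1\le k.
\end{equation}

By \eqref{eq:frobenius} and $k^2\equiv1\pmod3$,
\begin{equation}\label{eq:key}
A^{(3)}B\equiv A^3B=A^2(H-e)=k^2H-A^2\equiv H-A^2\pmod 3.
\end{equation}
The coefficients of $A^{(3)}B$ are nonnegative integers with sum $|A||B|=|H|-1$. By \eqref{eq:key}, each of the $N_0$ elements above has coefficient at least $1$ in $A^{(3)}B$, and each of the $N_2$ elements has coefficient at least $2$. Therefore
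\[
N_0+2N_2\le |H|-1=N_0+N_1+N_2,
\]
that is, $N_2\le N_1$. Now \eqref{eq:N} gives $k^2-k\le3N_1\le3k$, so $k\le4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that such a code exists, and take $H$, $T_0$, $T_1$ from Lemma \ref{le:reduction}.

If $n\ge4$, then one of $n$ and $n+1$ is at least $5$ and not divisible by $3$. Taking for $A$ the set $T_i$ of that size, and for $B$ the other set, we contradict Lemma \ref{le:key}.

If $n=3$, then $H$ is cyclic of order $13$. The set $T_i$ of size $3$ is inverse-closed, so it equals $\{a^{-1},e,a\}$ for a generator $a$ of $H$. Its translates by the elements of $T_{1-i}$ partition $\{a,a^2,\dots,a^{12}\}$ into blocks of three consecutive powers, which forces $T_{1-i}=\{a^2,a^5,a^8,a^{11}\}$. This is not a symmetric Sidon set, because $a^2a^8=a^5a^5\neq e$.
\end{proof}

\begin{remark}
The bound in Lemma \ref{le:key} is attained. In the additive group $\Z/17\Z$, the set $A=\{\pm6,\pm7\}$ is a symmetric Sidon set, and with $B=\{\pm3,\pm5\}$ every nonzero element is uniquely a sum $a+b$ with $a\in A$ and $b\in B$. This is why the case $n=3$ needs its own argument.
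\end{remark}

\section{Concluding remarks}\label{sec:concluding}
By Theorem \ref{th:main} and Example \ref{ex:small}, an APLL code of packing radius $2$ exists in $\Z^n$ if and only if $n\in\{1,2\}$. This solves \cite[Problem 4.1]{XZ} and removes the ten dimensions left open in \cite{ZZ}. Together with the nonexistence of perfect linear Lee codes of radius $2$ for $n\ge3$ \cite{LZ}, it shows that every linear Lee code of packing radius $2$ in $\Z^n$, $n\ge3$, has index at least $2n^2+2n+3$.

The argument depends on the equation $T_0T_1=H-e$, which says that $(T_0,T_1)$ is a \emph{near-factorization} of $H$ in the sense of \cite{CGHK}. This equation comes from the subgroup of index $2$ in $\Z^n/C$, so it is not available for perfect codes, where $\Z^n/C$ has odd order. For APLL codes of larger radius such a subgroup still exists, but vectors of Lee weight greater than $2$ contribute further terms, and Lemma \ref{le:key} does not apply. Our method therefore leaves the following part of a question in \cite{ZZ} unanswered.

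\begin{problem}
For which $n\ge3$ and $r\ge3$, if any, does $\Z^n$ contain an APLL code of packing radius $r$?
\end{problem}

\end{document}
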